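\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Quasi-negative curvature and ampleness]{Quasi-negative holomorphic sectional curvature and ampleness: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Holomorphic sectional curvature, canonical bundle, auxiliary Monge--Amp\`ere equation}
\subjclass{Primary: 32Q15; Secondary: 32Q05, 32W20.}

\begin{abstract}
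We give a short analytic proof of the theorem of Diverio--Trapani and Wu--Yau that a compact K\"ahler manifold of quasi-negative holomorphic sectional curvature has ample canonical bundle. It relies only on the Aubin--Yau theorem, the H\"ormander--Tian integrability estimate and Kodaira's embedding theorem. In particular, it needs no birational geometry.
\end{abstract}

\maketitle

\section{Introduction}

Consider a K\"ahler form $\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ on a complex manifold $X$ of dimension $n\ge1$, with curvature tensor
$$
R_{j\bar kl\bar m}=-\partial_j\partial_{\bar k}g_{l\bar m}+\sum_{a,b}g^{a\bar b}\,\partial_jg_{l\bar b}\,\partial_{\bar k}g_{a\bar m}.
$$
Its holomorphic sectional curvature along a non zero vector $\xi\in T_{X,x}$ is
$$
\HSC_\omega(x,[\xi])=\frac{R(\xi,\bar\xi,\xi,\bar\xi)}{|\xi|_\omega^4}.
$$
The sign of this function does not control the sign of the Ricci form $\Ric(\omega)=-\ddb\log\det(g_{j\bar k})$ pointwise. Yau nevertheless predicted that, when $X$ is compact, $\HSC_\omega<0$ forces $K_X$ to be ample. Heier, Lu and Wong \cite{HLW10} confirmed this for projective threefolds, Wu and Yau \cite{WY16a} for all projective manifolds, and Tosatti and Yang \cite{TY17} in general; see also \cite{WY16b,Nom16}. Such manifolds are hyperbolic, so the statement is a special case of Kobayashi's ampleness conjecture, a proof of which has been announced in \cite{OAI26}.

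If one only has $\HSC_\omega\le0$, then $K_X$ is nef \cite{TY17}, but a flat torus shows that it need not be ample. The following condition lies between the two.

\begin{definition}
We call $\HSC_\omega$ \emph{quasi-negative} if it is non positive on all of $X$ and, at some point, is negative in every direction.
\end{definition}

After special cases in \cite{WWY12,HLW16}, the next result was obtained by Diverio and Trapani \cite{DT19}, and then by Wu and Yau \cite{WY16b}. The purpose of this note is to simplify its proof.

\begin{theorem}\label{thm:main}
If a connected compact K\"ahler manifold $(X,\omega)$ has quasi-negative holomorphic sectional curvature, then $K_X$ is ample, and hence $X$ is projective.
\end{theorem}

The earlier proofs have three stages. The first shows that $K_X$ is nef, and the second that $c_1(K_X)^n>0$. The third is by far the deepest. The Demailly--P\u aun theorem \cite{DP04} makes $K_X$ big, and Moishezon's theorem makes $X$ projective. Since $X$ has no rational curves, the base point free theorem and the logarithmic cone theorem then make $K_X$ ample. The recent proofs in \cite{Wan26,QWWZ26} also go through bigness and the absence of rational curves.

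We keep a short form of the second stage and dispense with the other two. We work with the metrics $\omega_t$ of Wu and Yau, and bound $S=\tr_{\omega_t}\omega$ uniformly from above. When $\HSC_\omega<0$, this bound is immediate from the Schwarz lemma and the maximum principle \cite{WY16a}. When $\HSC_\omega$ is quasi-negative, we solve one more Monge--Amp\`ere equation, whose solution controls the $L^{2p}$ norm of $S$ by its $L^p$ norm (Lemma~\ref{lem:double}), and we let $p\to\infty$. The bound on $S$ directly produces a positively curved metric on $K_X$.

Several ideas are borrowed. The metrics $\omega_t$ and Lemma~\ref{lem:schwarz} come from \cite{WY16a}. Lemma~\ref{lem:volume} is in substance Guenancia's argument, recorded in \cite[\S3]{DT19}, and that of \cite[Theorem~2]{WY16b}. The iteration on $p$ is Moser's. Comparison with an auxiliary Monge--Amp\`ere equation is a method of Chen--Cheng \cite{CC21} and Guo--Phong--Tong \cite{GPT23}. It was used to prove mean value inequalities in \cite{GPS22,GPSS22,GT24}, and these are the closest precedents for Lemma~\ref{lem:double}. For the metrics $\omega_t$ themselves, Zhang \cite[Lemma~2.1]{Zha26} derives a mean value inequality from diameter and Green function bounds. Those results rest on uniform $L^\infty$ estimates for Monge--Amp\`ere equations or on comparison geometry, and we use none of them. What appears to be new is the short proof of Lemma~\ref{lem:double}, and the use of such an estimate in place of birational geometry.

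Wan \cite{Wan26} has extended Theorem~\ref{thm:main} to Hermitian metrics on K\"ahler manifolds. Our argument uses the K\"ahler symmetries of $R$, so it leaves the following open.

\begin{question}
Can Wan's theorem also be proved by a direct a priori estimate?
\end{question}

\section{Reduction to the trace bound}

From now on, $(X,\omega)$ is as in Theorem~\ref{thm:main}, and all functions are real valued. We use the following existence theorem twice.

\begin{theorem}[Aubin \cite{Aub78}, Yau \cite{Yau78a}]\label{thm:AY}
Let $\eta$ be a K\"ahler form on $X$, let $F>0$ be a smooth function, and let $\lambda>0$ be a constant. There is a smooth function $w$ such that
$$
\eta+\ddb w>0,\qquad(\eta+\ddb w)^n=e^{\lambda w}F\,\eta^n.
$$
\end{theorem}

(The usual statement has $\lambda=1$; apply it to $\lambda\eta$ to get the general case.)

Multiplying $\omega$ by a positive constant changes neither $\Ric(\omega)$ nor the sign of $\HSC_\omega$. We may therefore assume that $-\omega<2\Ric(\omega)<\omega$. The forms
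$$
\theta_t=t\omega-\Ric(\omega),\qquad 0\le t\le\tfrac12,
$$
then satisfy $\theta_t\le\omega$ and $\theta_{1/2}>0$.

Call $t\in[0,\frac12]$ \emph{admissible} if $\eta=\theta_t+\ddb\varphi$ is positive for some smooth function $\varphi$. For such a $t$, apply Theorem~\ref{thm:AY} with $\lambda=1$ and $F=e^\varphi\omega^n/\eta^n$. The function $u_t=\varphi+w$ satisfies
\begin{equation}\label{eq:ma}
\omega_t:=\theta_t+\ddb u_t>0,\qquad\omega_t^n=e^{u_t}\omega^n.
\end{equation}
Set $S_t=\tr_{\omega_t}\omega$. Everything rests on the following estimate, which we call the trace bound.

\begin{proposition}\label{prop:trace}
There is a constant $C>0$, depending only on $(X,\omega)$, such that $S_t\le C$ on $X$ for every admissible $t$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:trace}]
Let $t$ be admissible. Since $\omega\le S_t\,\omega_t$, we have $\omega_t\ge\omega/C$. The number $s=\max\{t-\frac1{2C},0\}$ is then admissible too, because
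$$
\theta_s+\ddb u_t=\omega_t-(t-s)\omega>0.
$$
Starting from $t=\frac12$, we reach $0$ in finitely many steps. Thus $-\Ric(\omega)+\ddb u_0$ is positive, and it is the curvature form of the Hermitian metric $(e^{u_0}\omega^n)^{-1}$ on $K_X$. By Kodaira's embedding theorem \cite{Kod54}, a line bundle with a positively curved metric on a compact complex manifold is ample.
\end{proof}

\section{Proof of the trace bound}

Fix an admissible $t$, and write $u=u_t$, $S=S_t$ and $\Delta=\tr_{\omega_t}\ddb$. Let $\mu$ be the probability measure proportional to $\omega^n$, and put
$$
V=\int_Xe^u\,d\mu=\frac{\int_X\omega_t^n}{\int_X\omega^n}.
$$
Because $\theta_t\le\omega$, we have $0<\omega_t\le\omega+\ddb u$. At a maximum point of $u$ this gives $\omega_t\le\omega$, so that $e^u\le1$ there. By Stokes' theorem it also gives
$$
\int_XS\,\omega_t^n=n\int_X\omega\wedge\omega_t^{n-1}\le n\int_X\omega\wedge(\omega+\ddb u)^{n-1}=n\int_X\omega^n.
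$$
Therefore
\begin{equation}\label{eq:basic}
u\le0\qquad\text{and}\qquad\int_XSe^u\,d\mu\le n.
\end{equation}

Our remaining outside ingredient is the positivity of the $\alpha$-invariant.

\begin{lemma}[{H\"ormander \cite[Theorem~4.4.5]{Hor90}, Tian \cite[Proposition~2.1]{Tia87}}]\label{lem:alpha}
There are constants $\beta\in(0,\frac12]$ and $A>0$, depending only on $(X,\omega)$, such that every smooth function $\psi$ with $\omega+\ddb\psi\ge0$ satisfies
$$
\int_Xe^{-2\beta(\psi-\max\psi)}\,d\mu\le A.
$$
\end{lemma}

The curvature enters through the function
$$
\kappa(x)=-\max_{\xi\ne0}\HSC_\omega(x,[\xi]),
$$
which is continuous, non negative and not identically zero. The next lemma is the Schwarz lemma computation of Lu, Yau and Royden \cite{Lu68,Yau78b,Roy80}, as used in \cite[Proposition~9]{WY16a}. We include its proof.

\begin{lemma}\label{lem:schwarz}
We have $\Delta\log S\ge\frac12\kappa S-1$ on $X$.
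\end{lemma}

\begin{proof}
By \eqref{eq:ma}, $\Ric(\omega_t)=\Ric(\omega)-\ddb u=t\omega-\omega_t\ge-\omega_t$. Given a point, choose normal coordinates for $\omega_t$ there in which $g_{j\bar k}=\lambda_j\delta_{jk}$, so that $S=\sum\lambda_j$. Differentiating $S$ twice at this point gives
\begin{align*}
\Delta S&=\sum_j\lambda_j\Ric(\omega_t)_{j\bar j}+\sum_{j,k}\partial_k\partial_{\bar k}g_{j\bar j}\\
&\ge-S-\sum_{j,k}R_{k\bar kj\bar j}+\sum_{j,k}\frac{|\partial_kg_{j\bar j}|^2}{\lambda_j}.
\end{align*}
Since $\partial_kS=\sum_j\partial_kg_{j\bar j}$, the last sum is at least $\sum_k|\partial_kS|^2/S$ by Cauchy--Schwarz. Hence
$$
\Delta\log S\ge-1-\frac1S\sum_{j,k}R_{k\bar kj\bar j}.
$$
Each vector $\xi=\sum_je^{i\vartheta_j}\partial/\partial z_j$ has $|\xi|_\omega^2=S$, so $R(\xi,\bar\xi,\xi,\bar\xi)\le-\kappa S^2$. Averaging over the angles $\vartheta_j$ and using the K\"ahler symmetries of $R$, we get
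$$
2\sum_{j,k}R_{k\bar kj\bar j}-\sum_jR_{j\bar jj\bar j}\le-\kappa S^2.
$$
As $R_{j\bar jj\bar j}\le0$, it follows that $\sum_{j,k}R_{k\bar kj\bar j}\le-\frac12\kappa S^2$.
\end{proof}

Integrating this inequality shows that the volume does not collapse.

\begin{lemma}\label{lem:volume}
We have $V\ge c$ for a constant $c>0$ depending only on $(X,\omega)$.
\end{lemma}

\begin{proof}
Let $v=u-\max u\le0$. The arithmetic--geometric mean inequality gives $S\ge ne^{-u/n}$. Since $e^{\max u}\ge V$, we deduce that
$$
Se^u\ge ne^{(1-1/n)u}\ge nV^{1-1/n}e^v.
$$
Integrating Lemma~\ref{lem:schwarz} against $\omega_t^n$ now yields
$$
V\ge\frac12\int_X\kappa Se^u\,d\mu\ge\frac n2\,V^{1-1/n}\int_X\kappa e^v\,d\mu.
$$
It remains to bound the last integral from below. Let $a=\int_X\kappa\,d\mu>0$. Jensen's inequality for the convex function $y\mapsto y^{-1/(2\beta)}$ and the probability measure $\kappa\mu/a$, followed by Lemma~\ref{lem:alpha} for $u$, gives
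\[
\frac1a\int_X\kappa e^v\,d\mu\ge\Bigl(\frac1a\int_X\kappa e^{-2\beta v}\,d\mu\Bigr)^{-1/(2\beta)}\ge\Bigl(\frac{A\max\kappa}a\Bigr)^{-1/(2\beta)}.\qedhere
\]
\end{proof}

We come to the main step. For $p>0$, set
$$
\|S\|_p=\Bigl(\int_XS^pe^{u/2}\,d\mu\Bigr)^{1/p}.
$$

\begin{lemma}\label{lem:double}
For every $p\ge\frac12$,
$$
\|S\|_{2p}\le\biggl(\frac{\sqrt A}V\Bigl(\frac{2p}\beta\Bigr)^n\biggr)^{1/p}\|S\|_p.
$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:AY}, there is a smooth function $w$ such that
$$
\omega_t+\ddb w>0,\qquad(\omega_t+\ddb w)^n=G\,\omega_t^n,\qquad\text{where }G=e^{\beta w}S^p.
$$
The arithmetic--geometric mean inequality gives $n+\Delta w\ge nG^{1/n}$, and Lemma~\ref{lem:schwarz} gives $\Delta\log S\ge-1$. Therefore
$$
\Delta\log G\ge n\beta\,(G^{1/n}-1)-p.
$$
The left-hand side is non positive where $G$ attains its maximum. So on all of $X$ we have
$$
G\le\Bigl(1+\frac p{n\beta}\Bigr)^n\le\Bigl(\frac{2p}\beta\Bigr)^n=:K.
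$$

Put $\psi=u+w$. Lemma~\ref{lem:alpha} applies to $\psi$, since $\omega+\ddb\psi\ge\omega_t+\ddb w>0$. As $u\le0$, we have $S^p=Ge^{\beta(u-\psi)}\le Ke^{-\beta\psi}$, and hence
\begin{equation}\label{eq:up}
\|S\|_{2p}^{2p}\le K^2\int_Xe^{-2\beta\psi}\,d\mu\le AK^2e^{-2\beta\max\psi}.
\end{equation}
On the other hand, $\int_XG\,\omega_t^n=\int_X\omega_t^n$ by Stokes' theorem. Using $u\le0$ and $\beta\le\frac12$, we find
\begin{equation}\label{eq:down}
V=\int_XGe^u\,d\mu=\int_Xe^{\beta\psi}S^pe^{(1-\beta)u}\,d\mu\le e^{\beta\max\psi}\,\|S\|_p^p.
\end{equation}
Eliminating $\max\psi$ between \eqref{eq:up} and \eqref{eq:down} gives $\|S\|_{2p}^{2p}\le AK^2V^{-2}\|S\|_p^{2p}$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
By Cauchy--Schwarz and \eqref{eq:basic},
$$
\|S\|_{1/2}=\Bigl(\int_X(Se^u)^{1/2}\,d\mu\Bigr)^2\le n.
$$
Apply Lemma~\ref{lem:double} successively with $p=2^{k-1}$, for $k=0,1,2,\dots$. We have $\|S\|_p\to\max S$ as $p\to\infty$, and $\sum_k2^{1-k}=\sum_kk\,2^{1-k}=4$. Thus
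\begin{equation}\label{eq:final}
\max_XS\le n\prod_{k=0}^\infty\biggl(\frac{\sqrt A\;2^{nk}}{V\beta^n}\biggr)^{2^{1-k}}=\frac{nA^2}{V^4}\Bigl(\frac2\beta\Bigr)^{4n}.
\end{equation}
By Lemma~\ref{lem:volume}, the right-hand side is bounded independently of $t$.
\end{proof}

\begin{remark}
The point of strict negativity is used only in Lemma~\ref{lem:volume}; inequality \eqref{eq:final} holds whenever $\HSC_\omega\le0$. If in addition $K_X$ is nef and $c_1(K_X)^n>0$, then $V$ is bounded below for cohomological reasons, and the same argument shows that $K_X$ is ample. This is the implication for which \cite[\S2]{DT19} calls on birational geometry.
\end{remark}

\begin{remark}
The metric $\omega_0$ reached at the last step satisfies $\Ric(\omega_0)=-\omega_0$, so it is the K\"ahler--Einstein metric of $X$. The proof also gives $\omega_0\ge\omega/C$, where $C$ is explicit in terms of $n$, $\beta$, $A$, $\max\kappa$ and $\int_X\kappa\,d\mu$.
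\end{remark}

\end{document}
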